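\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{col}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prob}[thrm]{Problem}
\newtheorem{question}[thrm]{Question}

\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{exa}[thrm]{Example}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title[Weak and pointwise convergence]{Sequential homeomorphisms between the weak and pointwise topologies in function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an infinite compact space. Kania and K\k{a}kol recently proved that $C(K)$ with the pointwise topology, $C_p(K)$, is never homeomorphic to $C(K)$ with the weak topology, $C_w(K)$. We show that for convergent sequences and compact sets the answer is often the opposite one:
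\textit{if $K$ carries a strictly positive measure (e.g., if $K$ is separable), then there is a bijection of $C_p(K)$ onto $C_w(K)$ preserving convergent sequences and compact sets in both directions if and only if $K$ is not scattered.}
There is no such bijection if $K$ fails the countable chain condition.

We also prove that infinite Polish spaces $X$ give exactly four spaces $C_p(X)$ up to sequential homeomorphism, one of them being $C_w([0,1])$. Finally, we solve a problem of Krupski by exhibiting a topological property which separates all spaces $C_p(X)$ from all infinite-dimensional normed spaces with the weak topology.
\end{abstract}

\maketitle

\section{Introduction}

The Banach space $C(K)$ of continuous real functions on a compact space $K$ carries two classical topologies weaker than the norm topology. We write $C_w(K)$ when it is given the weak topology, and $C_p(K)$ when it is given the topology of pointwise convergence. The symbols $E_w$, for a normed space $E$, and $C_p(X)$, for a Tychonoff space $X$, have the analogous meaning.

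Krupski \cite{Kr} and Krupski and Marciszewski \cite{KM1} asked whether $C_p(K)$ can be homeomorphic to $C_w(K)$, or to some $C_w(L)$, when $K$ is infinite. They excluded the first possibility for several classes of compacta, among them finite-dimensional Valdivia compacta, and proposed $[0,1]^\omega$, $\beta\omega$ and $\beta\omega\setminus\omega$ as test cases. After further work of K\k{a}kol, Leiderman and Michalak \cite{KLM}, the question was answered in the negative by Kania and K\k{a}kol \cite{KK}. Krupski and Marciszewski \cite{KM2} then showed that, for infinite $X$, the space $C_p(X)$ is not homeomorphic to any $E_w$.

These proofs derive a contradiction from a hypothetical homeomorphism, and do not say in what way the two spaces differ. For scattered $K$ this is known: it was shown in \cite{KM1} that $C_w(K)$ then has Banakh's property (B), which concerns the position of compact sets, while $C_p(K)$ does not. For the unit interval no such property was found, and the following was asked in \cite[Problem 1]{Kr} and recalled in \cite{KM1}.

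\begin{prob}\label{problem1}
Which topological property tells $C_p([0,1])$ from $C_w([0,1])$?
\end{prob}

The most familiar difference between the two topologies is that weakly convergent sequences are bounded and pointwise convergent ones need not be. So one expects an answer in terms of convergent sequences or compact sets. Call a bijection a \emph{sequential homeomorphism} if both it and its inverse are sequentially continuous. Such maps between weak topologies were studied by Banakh \cite{Ba}, mainly for spaces with separable duals. We are led to the following form of the original question.

\begin{prob}\label{problem2}
For which infinite compact spaces $K$ are $C_p(K)$ and $C_w(K)$ sequentially homeomorphic?
\end{prob}

No linear map can be such a sequential homeomorphism, see \cite{KLM}. On the other hand, without compactness there is a simple instance of the phenomenon.

\begin{exa}\label{schur}
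By Schur's theorem, weak and norm convergence of sequences coincide in $\ell_1$. By the Anderson--Kadec theorem, $\ell_1$ is homeomorphic to $\RR^\omega$. Hence $(\ell_1)_w$ is sequentially homeomorphic to $C_p(\omega)$, although it is not metrizable.
\end{exa}

Our main result (Theorem \ref{main}) says that, for a wide class of compacta, the property (B) is the only obstruction:

\smallskip
\textit{If an infinite compact space $K$ carries a strictly positive measure, then $C_p(K)$ and $C_w(K)$ are sequentially homeomorphic if and only if $K$ is not scattered.}
\smallskip

The resulting bijection and its inverse are homeomorphisms on all compact sets. The hypothesis holds for all separable compacta, all Tychonoff and Cantor cubes and all compact groups. Some hypothesis is needed, because the countable chain condition is necessary (Theorem \ref{ccc}). For the three test cases of \cite{KM1} the answer to Problem \ref{problem2} is thus positive for $[0,1]^\omega$ and $\beta\omega$, and negative for $\beta\omega\setminus\omega$. We do not settle the case of non-scattered ccc compacta without a strictly positive measure.

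For metrizable spaces we obtain a counterpart of Miljutin's theorem (Theorem \ref{metr}): \textit{for every uncountable $\sigma$-compact metrizable $X$, the space $C_p(X)$ is sequentially homeomorphic to $C_w([0,1])$.} This leads to a complete sequential classification of the spaces $C_p(X)$ over Polish spaces. In contrast, $C_p([0,1])$ and $C_p([0,1]^\omega)$ are not homeomorphic, by a theorem of Cauty \cite{Ca2}.

It follows that no property of convergent sequences or compact sets can solve Problem \ref{problem1}. We solve it with a property of another kind (Theorem \ref{mixer}): every $C_p(X)$ has a mixer, a continuous operation modelled on the median, and no infinite-dimensional $E_w$ has one.

Section 2 fixes the notation. Section 3 disposes of scattered compacta and contains an elementary lemma used in both of our constructions. The main theorem is proved in Section 4. Its proof starts from the Baire category argument by which the property (B) was verified in \cite[Section 5]{KM1}, and combines it with Schreier's family of finite sets. Section 5 deals with the countable chain condition, Section 6 with metrizable spaces, and Section 7 with mixers.

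\section{Preliminaries}

We work with Tychonoff spaces and real vector spaces. We put $\NN=\{1,2,\dots\}$ and $t^+=\max(t,0)$. For a function or a sequence, $\|\cdot\|$ is the supremum norm.

We write $Z\approx Z'$ if the spaces $Z$ and $Z'$ are sequentially homeomorphic. A set $O$ is \emph{sequentially open} if every sequence converging to a point of $O$ is eventually in $O$. A sequence converges to $f$ in $C_w(K)$ if and only if it is bounded and converges to $f$ pointwise. Compact subsets of $C_p(K)$ and of $C_w(K)$ are Eberlein compacta, hence Fr\'echet--Urysohn spaces (see \cite{Ar}). Therefore a sequential homeomorphism between spaces of this form, as well as its inverse, is a homeomorphism on every compact set.

A space has the \emph{property (B)} if it has a countable family of closed nowhere dense sets such that each compact set lies in one of them. A \emph{strictly positive measure} on a compact space is a Radon probability measure which is positive on all nonempty open sets. A space is \emph{ccc} if every disjoint family of its open sets is countable.

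By a \emph{scale} we mean a strictly increasing sequence $r=(r_k)_{k\in\omega}$ of reals with $r_0=0$. We put $r_\infty=\sup_k r_k$. Let $\varphi_r$ be the odd function which is affine on each $[k,k+1]$ and satisfies $\varphi_r(k)=r_k$. It is an increasing homeomorphism of $\RR$ onto $(-r_\infty,r_\infty)$. We give the set of scales the product topology. Since $\varphi_r\upharpoonright[-k,k]$ depends only on $r_0,\dots,r_k$, we have:
\begin{itemize}
\item[(S)] the map $(r,t)\mapsto\varphi_r(t)$ is continuous, the set $\{(r,y):|y|<r_\infty\}$ is open, and the map $(r,y)\mapsto\varphi_r^{-1}(y)$ is continuous on this set.
\end{itemize}
Note that $r_\infty$ is only a lower semicontinuous function of $r$.

\section{Some elementary observations}

Say that a space has the \emph{diagonal property} if, whenever $\lim_k z_{n,k}=z$ for every $n$, there are $k_n$ with $\lim_n z_{n,k_n}=z$. This property holds in metrizable spaces, passes to subspaces and is preserved by sequential homeomorphisms. Let $K$ and $L$ be infinite compact spaces.

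\begin{enumerate}[(I)]\itemsep5pt
\item If a Banach space $E$ contains a weakly null sequence $(x_k)$ of unit vectors, then the points $z_{n,k}=nx_k$ show that $E_w$ fails the diagonal property. This applies to $E=C(L)$.

\item If $K$ is scattered, then $C_p(K)\not\approx C_w(L)$. Indeed, countably many continuous functions on $K$ factor through a metrizable continuous image of $K$, which is countable. So countable subsets of $C_p(K)$ are metrizable, and $C_p(K)$ has the diagonal property.

\item If $L$ is scattered, then again $C_p(K)\not\approx C_w(L)$. By the argument in (II), bounded subsets of $C_w(L)$ have the diagonal property. The preimages of closed balls under a sequential homeomorphism $C_p(K)\to C_w(L)$ are norm closed, so one of them contains an open ball of $C(K)$. In the pointwise topology this ball is homeomorphic to $C_p(K)$. Hence $C_p(K)$, and with it $C_w(L)$, would have the diagonal property, contrary to (I).
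\end{enumerate}

In our constructions we shall have to correct a function finitely many times if a certain limit is positive, and infinitely many times if it is zero. The next lemma allows us to decide continuously when to make a correction.

\begin{lemma}\label{alarm}
There are continuous functions $\lambda_k:[0,\infty)^k\to[0,1]$, $k\in\NN$, such that for every convergent sequence $(d_k)$ in $[0,\infty)$:
\begin{enumerate}[(a)]
\item if $\lim d_k>0$, then $\lambda_k(d_1,\dots,d_k)=0$ for all but finitely many $k$;
\item if $\lim d_k=0$, then $\lambda_k(d_1,\dots,d_k)=1$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n,k\in\NN$ put $m_k=\max_{j\le k}(d_j+1/j)^{-1}$, $y_{n,0}=0$, $y_{n,k}=k(m_k-n)^+$, and
$$\lambda_k=\max_{n\le k}\ \min\bigl(1,\ y_{n,k},\ (2-y_{n,k-1})^+\bigr).$$
The sequence $(m_k)$ is nondecreasing and $m_k\le k$. Hence $(y_{n,k})_k$ vanishes identically if $n\ge\sup_k m_k$, and tends to infinity otherwise. In case (a) the sequence $(m_k)$ is bounded, so only finitely many $n$ contribute, each for finitely many $k$. In case (b) it is unbounded. Then, for every $n$, the first $k$ with $y_{n,k}\ge1$ satisfies $k>n$ and $\lambda_k=1$.
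\end{proof}

\section{Compacta carrying a strictly positive measure}

\begin{thrm}\label{main}
For an infinite compact space $K$ carrying a strictly positive measure, the following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is not scattered;
\item $C_p(K)$ has the property (B);
\item $C_p(K)$ and $C_w(K)$ are sequentially homeomorphic.
\end{enumerate}
\end{thrm}

The equivalence of (i) and (ii) is \cite[Theorem 5.9]{KM1}, and (iii) implies (i) by observation (II). To prove that (i) implies (iii) we proceed in two steps. First we compose each $f$ with a bounded increasing function which depends on $f$. This makes every pointwise convergent sequence bounded, and identifies $C_p(K)$ with a subset $T$ of $C_w(K)$. Then we map $T$ onto the whole of $C_w(K)$. All that we need from condition (i) is contained in the following lemma.

\begin{lemma}\label{data}
Let $K$ be a non-scattered compact space. There are countable sets $D_i\subseteq K$, points $p_i\in D_i$ and continuous functions $e_{n,k}:K\to[0,1]$, where $i,n,k\in\NN$, such that:
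\begin{enumerate}[(a)]
\item every pointwise bounded subset of $C(K)$ is uniformly bounded on some $D_i$;
\item for each $n$ and each $x\in K$, we have $e_{n,k}(x)=0$ for all but finitely many $k$;
\item if $i\le 8n$, then $e_{n,k}(p_i)=0$ for all $k$, and each neighborhood of $p_i$ meets $\{x\in D_i:e_{n,k}(x)=1\}$ for all but finitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $K$ is not scattered, there is a continuous surjection $\pi:K\to[0,1]$. Let $M\subseteq K$ be a minimal closed set with $\pi(M)=[0,1]$. Enumerate the nondegenerate closed subintervals of $[0,1]$ with rational endpoints as $J_1,J_2,\dots$, and put $M_i=M\cap\pi^{-1}(J_i)$. If $V$ is a nonempty relatively open subset of $M$, then $\pi(M\setminus V)$ misses some $J_i$, so $M_i\subseteq V$. By the Baire category theorem, a pointwise bounded subset of $C(K)$ is uniformly bounded on such a set $V$. Thus (a) holds provided that $D_i\subseteq M_i$.

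Let $\mathcal S$ be the Schreier family. It consists of the empty set and of all finite $A\subseteq\NN$ with $|A|\le\min A$, and is a countable compact subset of $2^\NN$. Fix $i$ and an embedding $\iota:\mathcal S\to J_i$. Define $w_{i,k}(\iota(A))$ to be $1$ if $k\in A$, and $0$ otherwise. Extend $w_{i,k}$ continuously over $[0,1]$, affinely on the gaps of $\iota(\mathcal S)$ and by constants to the left and to the right of $\iota(\mathcal S)$. For any $y\in[0,1]$, the set $\{k:w_{i,k}(y)\ne0\}$ is covered by two members of $\mathcal S$, so it is finite.

For $A\in\mathcal S$ pick $x_A\in M_i$ with $\pi(x_A)=\iota(A)$. The sets $\{x_A:A\cap B\ne\emptyset\}$, where $B\subseteq\NN$ is infinite, have the finite intersection property. Indeed, given $B_1,\dots,B_m$, we obtain a member of $\mathcal S$ by choosing from each $B_j$ a number not smaller than $m$. Let $p_i\in M_i$ belong to the closures of all these sets, and let $D_i=\{p_i\}\cup\{x_A:A\in\mathcal S\}$. By the choice of $p_i$, a neighborhood of $p_i$ can miss $\{x_A:k\in A\}$ only for finitely many $k$.

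Finally, let $e_{n,k}=\max_{i\le 8n}w_{i,k}\circ\pi$ if this function vanishes at $p_1,\dots,p_{8n}$, and let $e_{n,k}=0$ otherwise. For a fixed $n$ the second case occurs for finitely many $k$, so (b) and (c) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $K$ is not scattered, and take $D_i$, $p_i$, $e_{n,k}$ from Lemma \ref{data}. Adding countably many atoms to a strictly positive measure and normalizing, we get a strictly positive measure $\mu$ for which every point of $\bigcup_iD_i$ is an atom.

For a fixed $n$, the sets $U_{n,k}=\bigcup_{l\ge k}\{x:e_{n,l}(x)>0\}$ decrease to the empty set. Replacing, for each $n$, finitely many $e_{n,k}$ by $0$, which does not affect Lemma \ref{data}, we may assume that $\mu(U_{n,1})<2^{-n}$. Then the closed sets
$$F_k=K\setminus\bigcup_nU_{n,k}=\{x: e_{n,l}(x)=0\text{ for all $n$ and all }l\ge k\}$$
increase, and $\mu(F_k)\to1$. For a bounded Borel function $u\ge0$ and a Borel set $A$, put
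$$I_k(u,A)=\Bigl(\int_{A\cap F_k}u^k\,d\mu\Bigr)^{1/k}.$$
If $\mu(A)>0$ and Borel functions $u_k\ge 0$ increase pointwise to a bounded function $u$, then
\begin{equation}\label{esssup}
\lim_k I_k(u_k,A)=\esssup_A u .
\end{equation}
Indeed, each term is at most the right-hand side, and for $0<c<\esssup_Au$ the measures of the sets $\{x\in A\cap F_k:u_k(x)>c\}$ have a positive limit.

For a number $s\ge2$ and a Borel function $u$ with $0\le u\le s$, let
$$G_k(s,u)=2^{-k}+\max\Bigl(s,\ \min_{i\in\NN}\max\bigl(i,\,20\,I_k(u,D_i)\bigr)\Bigr).$$
The term with $i=1$ is at most $20s$. So the minimum is attained at some $i\le20s$, and $s<G_k(s,u)\le21s$. By the dominated convergence theorem, $G_k$ is sequentially continuous with respect to convergence of $s$ and pointwise convergence of $u$.

To every bounded Borel function $g$ on $K$ we assign a scale $r=r(g)$ and functions $u_k$ by
$$r_0=0,\quad r_1=2,\quad u_k=\min(|g|,r_k),\quad r_{k+1}=G_k(r_k,u_k)\qquad(k\in\NN).$$
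Note that $r_k\le 21^k$. Using Lemma \ref{alarm} we also define the numbers
$$b_k=I_k(u_k,K),\qquad d_k=r_k-b_k,\qquad t_k=\lambda_k(d_1,\dots,d_k)\,b_k .$$
Clearly $d_k\ge0$ and $0\le t_k(g)\le\|g\|$. Induction on $k$ shows that
\begin{itemize}
\item[(D)] $r_k(g)$ and $t_k(g)$ depend only on $g\upharpoonright F_k$, and are sequentially continuous with respect to pointwise convergence of $g$.
\end{itemize}

\medskip

\textbf{Claim 1.} Let $g$ be a bounded Borel function and $r=r(g)$. Then
\begin{enumerate}[(a)]
\item $r_\infty\le2+\max(i,\,20\sup_{D_i}|g|)$ for every $i$;
\item $\sup_{D_i}|g|\le r_\infty/20$ for some $i\le r_\infty$;
\item $\lim_kd_k=(r_\infty-\esssup_K|g|)^+$.
\end{enumerate}

\begin{proof}
With $c=\max(i,20\sup_{D_i}|g|)$ we have $r_{k+1}\le2^{-k}+\max(r_k,c)$. Hence $r_\infty\le1+\max(2,c)$, which gives (a). In particular $r_\infty<\infty$.

The functions $u_k$ increase to $\min(|g|,r_\infty)$, so (c) follows from \eqref{esssup}. For every $k$ there is $i\le r_\infty$ with $20I_k(u_k,D_i)\le r_\infty$, and one such $i$ serves for infinitely many $k$. As $D_i$ consists of atoms, \eqref{esssup} gives $20\min(\sup_{D_i}|g|,r_\infty)\le r_\infty$, and (b) follows.
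\end{proof}

Consider the following subspace of $C_w(K)$:
$$T=\{g\in C(K):\|g\|<r_\infty(g)\}.$$

\medskip

\textbf{Claim 2.} $C_p(K)\approx T$.

\begin{proof}
For $f\in C(K)$ define a scale $s=s(f)$ by
$$s_0=0,\quad s_1=2,\quad s_{k+1}=G_k\bigl(s_k,\ \varphi_s\circ\min(|f|,k)\bigr).$$
This is a legitimate recursion, because the right-hand side involves only $s_0,\dots,s_k$. If $s$ is any scale and $g=\varphi_s\circ f$, then
$$\min(|g|,s_k)=\varphi_s\circ\min(|f|,k),$$
and therefore $s=s(f)$ if and only if $s=r(g)$. Moreover, $\|g\|=\varphi_s(\|f\|)<s_\infty$. It follows that
$$\Phi(f)=\varphi_{s(f)}\circ f$$
is a bijection of $C(K)$ onto $T$, with the inverse $g\mapsto\varphi_{r(g)}^{-1}\circ g$. By (D) and (S), the inverse preserves pointwise convergence of sequences. So it is sequentially continuous as a map from $T$ to $C_p(K)$.

Let $f_j\to f$ in $C_p(K)$. By induction, $s_k(f_j)\to s_k(f)$ for every $k$. Hence $\Phi(f_j)\to\Phi(f)$ pointwise, by (S). By Lemma \ref{data}(a) there are $i,m\in\NN$ such that $|f_j|\le m$ on $D_i$ for all $j$. Then $|\Phi(f_j)|\le s_m(f_j)\le21^m$ on $D_i$, and Claim 1(a) yields
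$$\|\Phi(f_j)\|<r_\infty(\Phi(f_j))\le2+\max(i,\,20\cdot21^m).$$
Thus the sequence $(\Phi(f_j))$ is bounded, and it converges to $\Phi(f)$ weakly.
\end{proof}

It remains to prove that $T\approx C_w(K)$. For $n\in\NN$ and $t\ge0$, let
$$\theta_n(t)=\min\bigl(n,(t-n)^+\bigr).$$
Note that $\theta_n(t)\le t/2$, that $\theta_n(t)=0$ for $t\le n$, and that $\theta_n(t)=n$ for $t\ge2n$. For a bounded Borel function $g$ put
$$H(g)=\sup_{n,k\in\NN}\ \theta_n(t_k(g))\,e_{n,k},$$
the supremum being pointwise. This is a Borel function, and $0\le H(g)\le\|g\|/2$.

\medskip

\textbf{Claim 3.} For every $f\in C(K)$ there is exactly one bounded Borel function $g$ with $g=f+H(g)$. This function belongs to $T$.

\begin{proof}
Define recursively
\begin{equation}\label{rec}
h_1=0,\qquad \tau_k=t_k(f+h_k),\qquad h_{k+1}=\max\Bigl(h_k,\ \max_n\theta_n(\tau_k)e_{n,k}\Bigr).
\end{equation}
By induction, $\|h_k\|\le\|f\|$ and $\tau_k\le2\|f\|$. Let $h=\sup_kh_k$ and $g=f+h$. On $F_k$ we have $h=h_k$, so $t_k(g)=\tau_k$ by (D). Therefore $h=H(g)$.

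Suppose that also $g'=f+H(g')$. If $t_l(g')=\tau_l$ for all $l<k$, then $H(g')=h_k$ on $F_k$, so $t_k(g')=\tau_k$ by (D). Hence $H(g')=h$ and $g'=g$.

Let $r$, $b_k$, $d_k$ be associated with $g$. We shall show that $\lim d_k>0$. Suppose that $d_k\to0$. Then $b_k\to r_\infty$, and by Lemma \ref{alarm}(b) the set $B=\{k:\tau_k=b_k\}$ is infinite. Put $n=\lfloor r_\infty/2\rfloor$. As $r_\infty>2$, we have $n\ge r_\infty/4$. Moreover, $\theta_n(\tau_k)$ tends to $\theta_n(r_\infty)=n$ along $B$. Take $i\le r_\infty\le4n$ as in Claim 1(b). By Lemma \ref{data}(c), the supremum of $h$ over $D_i\cap V$ is at least $n$ for every neighborhood $V$ of $p_i$. Since $f$ is continuous,
$$\sup_{D_i}g\ge f(p_i)+r_\infty/4 .$$
On the other hand, $e_{m,k}(p_i)\ne0$ only if $8m<i$, and $\theta_m\le m$. Hence
$$g(p_i)\le f(p_i)+i/8\le f(p_i)+r_\infty/8 .$$
So the oscillation of $g$ on $D_i$ is at least $r_\infty/8$. By the choice of $i$ it is at most $r_\infty/10$, a contradiction.

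Thus $\lim d_k>0$. By Lemma \ref{alarm}(a), only finitely many $\tau_k$ are nonzero, so $h$ and $g$ are continuous. As $\mu$ is strictly positive, $\|g\|=\esssup_K|g|$, and Claim 1(c) gives $\|g\|<r_\infty$.
\end{proof}

If $g\in T$, then by Claim 1(c) and Lemma \ref{alarm}(a) only finitely many $t_k(g)$ are nonzero, so $H(g)$ is continuous. By Claim 3, the map
$$\Theta:T\to C_w(K),\qquad\Theta(g)=g-H(g),$$
is a bijection. To see that it is a sequential homeomorphism we use the following consequence of Lemma \ref{data}(b). Given $c>0$ and $x\in K$, there is a finite set of pairs $(n,k)$ outside of which $\theta_n(t)e_{n,k}(x)=0$ for all $t\in[0,c]$.

Let $g_j\to g$ in $T$. The numbers $t_k(g_j)$ are bounded by $\sup_j\|g_j\|$, and $t_k(g_j)\to t_k(g)$ for each $k$ by (D). By the above remark, $H(g_j)\to H(g)$ pointwise. This sequence is bounded, so $\Theta(g_j)\to\Theta(g)$ weakly.

Conversely, let $f_j\to f$ in $C_w(K)$. Applying (D) inductively in \eqref{rec}, we see that the numbers $\tau_k$ computed for $f_j$ converge to those computed for $f$. They are bounded by $2\sup_j\|f_j\|$. By the same remark, $\Theta^{-1}(f_j)\to\Theta^{-1}(f)$ pointwise. Since $\|\Theta^{-1}(f_j)\|\le2\|f_j\|$, the convergence is weak.

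Hence $\Theta\circ\Phi$ is a sequential homeomorphism of $C_p(K)$ onto $C_w(K)$.
\end{proof}

An isomorphism of Banach spaces is a homeomorphism for the weak topologies. So, for the compacta under consideration, pointwise convergence is determined by the Banach space structure.

\begin{col}
Let $K$ and $L$ be non-scattered compact spaces carrying strictly positive measures. If the Banach spaces $C(K)$ and $C(L)$ are isomorphic, then $C_p(K)\approx C_p(L)$.
\end{col}

Miljutin's theorem \cite[Theorem 4.4.8]{AK} says that the spaces $C(K)$, for uncountable metrizable compacta $K$, are mutually isomorphic. Together with Theorem \ref{main} and observations (II) and (III), it gives the following.

\begin{col}
For infinite metrizable compacta $K$ and $L$, we have $C_p(K)\approx C_w(L)$ if and only if both $K$ and $L$ are uncountable.
\end{col}

The space $\beta\omega$ is separable and not scattered, so we also obtain:

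\begin{col}
$C_p(\beta\omega)$ is sequentially homeomorphic to $\ell_\infty$ with the weak topology.
\end{col}

\section{The countable chain condition}

The assumption about the measure cannot be dropped from Theorem \ref{main}. Call a family $(z_\gamma)_{\gamma\in\Gamma}$ in a topological vector space a \emph{null family} if $\Gamma$ is uncountable and $z_{\gamma_j}\to0$ for every sequence of distinct indices $\gamma_j$.

\begin{thrm}\label{ccc}
Let $E$ be a Banach space and $X$ a space with $E_w\approx C_p(X)$. Then $E_w$ contains no null family of nonzero vectors. In particular $X$ is ccc, and if $E=C(L)$, then $L$ is ccc.
\end{thrm}

\begin{proof}
Let $\Psi:E_w\to C_p(X)$ be a sequential homeomorphism. After a translation, $\Psi(0)=0$. Uncountably many disjointly supported functions of norm one form a null family, both in $C_p(X)$ and in $C_w(L)$. So it is enough to prove the first assertion.

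Suppose that $(x_\gamma)$ is a null family of nonzero vectors. Passing to a subfamily and rescaling, we may assume that $\|x_\gamma\|>1$ for all $\gamma$. The set $O_n=\Psi(\{x:\|x\|>n\})$ is sequentially open and contains the null family $(\Psi(nx_\gamma))_\gamma$. We shall find functions $f_n\in O_n$ with pairwise disjoint cozero sets. Then $(\Psi^{-1}(f_n))$ is an unbounded weakly null sequence, which is impossible.

Assume that $f_1,\dots,f_{m-1}$ have been chosen, and that for every $n\ge m$ we have a null family $(h_{n,\gamma})_{\gamma\in\Gamma_n}$ in $O_n$ whose members vanish on the cozero sets of $f_1,\dots,f_{m-1}$. Since $O_m$ is sequentially open, there are $\eps>0$ and an uncountable $\Gamma\subseteq\Gamma_m$ such that
$$g_\gamma=\sgn(h_{m,\gamma})\,(|h_{m,\gamma}|-\eps)^+\in O_m\quad\text{for }\gamma\in\Gamma.$$
The functions $u_\gamma=\min(1,|h_{m,\gamma}|/\eps)$, $\gamma\in\Gamma$, form a null family, and $u_\gamma=1$ on the cozero set of $g_\gamma$. For $n>m$ and $\gamma\in\Gamma$, let
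$$\Gamma_n(\gamma)=\{\delta\in\Gamma_n:(1-u_\gamma)h_{n,\delta}\in O_n\}.$$
Each $\delta\in\Gamma_n$ belongs to $\Gamma_n(\gamma)$ for all but finitely many $\gamma$, because $O_n$ is sequentially open. Hence, for a fixed $n$, the sets $\Gamma_n(\gamma_j)$ cover $\Gamma_n$ whenever $\gamma_1,\gamma_2,\dots$ are distinct, and so $\Gamma_n(\gamma)$ is countable for only finitely many $\gamma$. Choose $\gamma\in\Gamma$ such that $\Gamma_n(\gamma)$ is uncountable for every $n>m$. Put $f_m=g_\gamma$, and continue with the null families $((1-u_\gamma)h_{n,\delta})_{\delta\in\Gamma_n(\gamma)}$, $n>m$.
\end{proof}

For example, $C_w(\beta\omega\setminus\omega)$ is not sequentially homeomorphic to any $C_p(X)$. Theorems \ref{main} and \ref{ccc} solve Problem \ref{problem2} in every class of compacta whose ccc members carry strictly positive measures. Eberlein compacta \cite{Ro} and Rosenthal compacta \cite{To} are separable whenever they are ccc, so we get:

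\begin{col}
Let $K$ be an infinite Eberlein or Rosenthal compactum. Then $C_p(K)\approx C_w(K)$ if and only if $K$ is separable and not scattered.
\end{col}

What is left of Problem \ref{problem2} is the following.

\begin{question}
Let $K$ be a non-scattered ccc compact space with no strictly positive measure. Can $C_p(K)$ and $C_w(K)$ be sequentially homeomorphic?
\end{question}

\section{Function spaces over metrizable spaces}

\begin{thrm}\label{metr}
Let $X$ be an infinite metrizable space.
\begin{enumerate}[(i)]
\item If $X$ is uncountable and $\sigma$-compact, then $C_p(X)\approx C_w([0,1])$.
\item If $X$ is Polish and not $\sigma$-compact, then $C_p(X)\approx C_p(\omega^\omega)$.
\item There is a Banach space $E$ with $C_p(X)\approx E_w$ if and only if $X$ is either countable and discrete, or uncountable and $\sigma$-compact.
\end{enumerate}
\end{thrm}

Call $Z$ a \emph{factor} of $Z'$ if $Z'\approx Z\times W$ for some space $W$. We use Pe\l czy\'nski's decomposition scheme: \textit{if $Z$ and $Z'$ are factors of each other and $Z'\approx(Z')^\omega$, then $Z\approx Z'$.} Indeed, for suitable $W$ and $W'$ we have $Z'\approx(Z\times W)^\omega\approx Z\times Z'$ and $Z\approx Z'\times W'\approx Z'\times Z'\times W'\approx Z'\times Z$.

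We put $P=C_p(2^\omega)$, and rely on the following known results.
\begin{enumerate}[(F1)]\itemsep3pt
\item If $A$ is closed in a metrizable space $X$, then $C_p(X)$ is homeomorphic to $C_p(A)\times\{f\in C_p(X):f\upharpoonright A=0\}$. This follows from the Dugundji extension theorem, see \cite{vM}.
\item A zero-dimensional $\sigma$-compact metrizable space embeds as a closed set in $\QQ\times2^\omega$, and a zero-dimensional Polish space embeds as a closed set in $\omega^\omega$. This follows from the characterizations of these two spaces in \cite{AU}.
\item $C_p(\RR)$ is homeomorphic to $C_p([0,1])$ \cite{GK}.
\item For every countable non-discrete metrizable $X$, the space $C_p(X)$ is homeomorphic to $C_p(\omega+1)$ \cite{Ca1,DGM}.
\item If $X$ is separable metrizable and $C_p(X)$ is a continuous image of a Polish space, then $X$ is $\sigma$-compact \cite{Ch}.
\item (Miljutin's lemma, see \cite{Pe}.) There are a continuous surjection $\pi:2^\omega\to[0,1]^\omega$ and a weak$^*$ continuous map $x\mapsto\mu_x$ from $[0,1]^\omega$ to the probability measures on $2^\omega$ such that $\mu_x(\pi^{-1}(x))=1$.
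\end{enumerate}

Miljutin's averaging operator does not preserve pointwise convergence of unbounded sequences. The remedy is to replace the mean by a smoothed median.

\begin{lemma}\label{average}
If $X\subseteq[0,1]^\omega$ and $\pi$ is as in (F6), then $C_p(X)$ is a factor of $C_p(\pi^{-1}(X))$.
\end{lemma}

\begin{proof}
For $f\in C_p(\pi^{-1}(X))$, $x\in X$ and $t\in\RR$, let
$$N(f,x,t)=\int\arctan(f-t)\,d\mu_x .$$
As a function of $t$ this is continuous, strictly decreasing and changes sign. Let $Af(x)$ be its zero. The function $N$ is sequentially continuous in $f$, by dominated convergence. It is also continuous in $x$: if $x_j\to x$ in $X$, then the restriction of $f$ to the compact set $\pi^{-1}(\{x,x_1,x_2,\dots\})$ extends continuously over $2^\omega$, and $\mu_{x_j}\to\mu_x$. By monotonicity in $t$, the function $Af$ is continuous and $A:C_p(\pi^{-1}(X))\to C_p(X)$ is sequentially continuous.

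For $g\in C_p(X)$ we have $A(f+g\circ\pi)=Af+g$. So $f\mapsto(Af,\,f-(Af)\circ\pi)$ is a sequential homeomorphism onto $C_p(X)\times A^{-1}(0)$, with the inverse $(g,h)\mapsto h+g\circ\pi$.
\end{proof}

The next lemma is proved by the same two steps as Theorem \ref{main}. This time the scales are stored in a separate metrizable factor.

\begin{lemma}\label{tree}
$C_p(\QQ\times2^\omega)$ is a factor of $P^\omega$.
\end{lemma}

\begin{proof}
Let $S$ be the set of finite sequences of positive integers. If $s,t\in S$ and $s\subsetneq t$, let $\eps_{s,t}=1/j$, where $j$ is the first term of $t$ following $s$. Take the sets $\{s\}\cup\{t\supsetneq s:\eps_{s,t}<\delta\}$, $\delta>0$, as basic neighborhoods of $s$. They are clopen, and $S$ becomes a countable metrizable space without isolated points, that is, a copy of $\QQ$. Hence $C_p(\QQ\times2^\omega)$ can be identified with
$$V=\{f=(f_t)\in P^S:\text{ for each $s$, }\|f_t-f_s\|\to0\text{ as }\eps_{s,t}\to0\}.$$

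Let $\Omega$ be the space of all real arrays $a=(a^{s,t}_k)$, indexed by $s\subsetneq t$ and $k\in\NN$, with the product topology. Let $R\subseteq\Omega$ consist of those $a$ for which every sequence $a^{s,t}$ is in $c_0$ and, for each $s$, $\|a^{s,t}\|\to0$ as $\eps_{s,t}\to0$. Let $W_s=\{t:t\supseteq s\}$, where $s$ has the same basic neighborhoods as in $S$ and all other points are isolated. Then $R$ is the product, over $s\in S$, of the subspaces of $C_p(W_s\times(\omega+1))$ consisting of the functions which vanish on $(\{s\}\times(\omega+1))\cup(W_s\times\{\omega\})$. By (F1) and (F4), each of these subspaces is a factor of $P$. So $R$ is a factor of $P^\omega$, and it suffices to show that $V\times R$ is homeomorphic to $P^S\times R$.

For $a\in\Omega$ and $s\subsetneq t$ define a scale $r^{s,t}$ by
$$r^{s,t}_k=(1-2^{-k})\eps_{s,t}+\max\{|a^{s,u}_l|:s\subsetneq u\subseteq t,\ l\le k\}\qquad(k\in\NN),$$
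and put
$$T=\{(f,a)\in P^S\times R:\|f_t-f_s\|<r^{s,t}_\infty\text{ whenever }s\subsetneq t\}.$$
Note that $\eps_{s,u}=\eps_{s,t}$ for $s\subsetneq u\subseteq t$. Hence $r^{s,u}_\infty\le r^{s,t}_\infty$ for such $u$, and for $a\in R$ we have $r^{s,t}_\infty\to0$ as $\eps_{s,t}\to0$. In particular $T\subseteq V\times R$.

\medskip

\textbf{Claim 1.} $T$ is homeomorphic to $P^S\times R$.

\begin{proof}
Send $(f,a)\in T$ to $(g,a)$, where $g_\emptyset=f_\emptyset$ and
$$g_t=\sum_{s\subsetneq t}\varphi^{-1}_{r^{s,t}}\circ(f_t-f_s)\quad\text{for }t\ne\emptyset.$$
This map is continuous by (S). Given $(g,a)\in P^S\times R$, we find its unique preimage by induction on the length of $t$. Let $t'$ be the immediate predecessor of $t$, and let $x\in2^\omega$. The open interval
$$J=\{y:|y-f_s(x)|<r^{s,t}_\infty\text{ for all }s\subsetneq t\}$$
is nonempty, as it contains $f_{t'}(x)$. The function
$$\psi(y)=\sum_{s\subsetneq t}\varphi^{-1}_{r^{s,t}}(y-f_s(x))$$
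is an increasing homeomorphism of $J$ onto $\RR$, and we must put $f_t(x)=\psi^{-1}(g_t(x))$. By (S), the conditions $y',y''\in J$ and $\psi(y')<g_t(x)<\psi(y'')$ persist under small changes of $a$, $g_t(x)$ and the numbers $f_s(x)$. So $f_t(x)$ depends continuously on these data. Hence $f_t$ is continuous and depends continuously on $(g,a)$. By compactness of $2^\omega$, we have $\|f_t-f_s\|<r^{s,t}_\infty$.
\end{proof}

\textbf{Claim 2.} $T$ is homeomorphic to $V\times R$.

\begin{proof}
Let $(x_l)$ be a dense sequence in $2^\omega$. For $(f,a)\in V\times\Omega$ put
\begin{gather*}
b^{s,t}_k=\max_{l\le k}|f_t(x_l)-f_s(x_l)|,\qquad d^{s,t}_k=(r^{s,t}_{k-1}-b^{s,t}_k)^+,\\
v^{s,t}_k=a^{s,t}_k-\lambda_k(d^{s,t}_1,\dots,d^{s,t}_k)\,b^{s,t}_k .
\end{gather*}
The subtracted term involves only $f$ and entries of $a$ with lower index less than $k$. So $(f,a)\mapsto(f,v)$ is a homeomorphism of $V\times\Omega$ onto itself. We check that it carries $T$ onto $V\times R$. In all cases,
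\begin{equation}\label{close}
\|a^{s,t}-v^{s,t}\|\le\|f_t-f_s\| .
\end{equation}
If $a\in R$ or $v\in R$, then all sequences $a^{s,t}$ are bounded, and
$$\lim_kd^{s,t}_k=(r^{s,t}_\infty-\|f_t-f_s\|)^+.$$

If $(f,a)\in T$, these limits are positive. By Lemma \ref{alarm}(a), each $a^{s,t}-v^{s,t}$ has finite support, and \eqref{close} gives $v\in R$.

Conversely, let $v\in R$. If $\lim_kd^{s,t}_k=0$, then $a^{s,t}_k=v^{s,t}_k+b^{s,t}_k$ for infinitely many $k$. So $\|a^{s,t}\|\ge\|f_t-f_s\|$, which gives $\lim_kd_k^{s,t}\ge\eps_{s,t}$, a contradiction. Thus all the limits are positive. As before $a\in R$, and hence $(f,a)\in T$.
\end{proof}

The two claims together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metr}]
In (i) and (ii) we may assume that $X\subseteq[0,1]^\omega$. The zero-dimensional space $\pi^{-1}(X)$ is then $\sigma$-compact or Polish, respectively.

(i) By Lemma \ref{average}, (F2), (F1) and Lemma \ref{tree}, the space $C_p(X)$ is a factor of $P^\omega$. In the other direction, $P^\omega=C_p(2^\omega\times\omega)$ is a factor of $C_p(\RR)$ by (F1), hence of $C_p([0,1])$ by (F3). The latter space is a factor of $P$, by Lemma \ref{average} and (F1). Finally, $P$ is a factor of $C_p(X)$, because $X$ contains a Cantor set. By the decomposition scheme, $C_p(X)\approx P^\omega$. This applies also to $[0,1]$, so $C_p(X)\approx C_p([0,1])\approx C_w([0,1])$ by Theorem \ref{main}.

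(ii) By Lemma \ref{average}, (F2) and (F1), the space $C_p(X)$ is a factor of $C_p(\omega^\omega)$. By Hurewicz's theorem, $X$ contains a closed copy of $\omega^\omega$, so $C_p(\omega^\omega)$ is a factor of $C_p(X)$. Since $\omega\times\omega^\omega$ is homeomorphic to $\omega^\omega$, the decomposition scheme applies.

(iii) Sufficiency follows from Example \ref{schur} and (i). Suppose that $C_p(X)\approx E_w$. By Theorem \ref{ccc}, $X$ is separable, so we may assume that $X\subseteq[0,1]^\omega$. Let $\rho$ be a compatible metric on the cube. A continuous function $f\ge0$ on $X$ is the pointwise limit of the functions $\inf_{y\in X}(f(y)+n\rho(\cdot,y))$, which are continuous on the whole cube. As $C([0,1]^\omega)$ is separable, there is a countable subset of $C_p(X)$ such that every element of $C_p(X)$ is the limit of a sequence from this subset. It follows that $E$ is separable. So $C_p(X)$ is a continuous image of the Polish space $E$, and $X$ is $\sigma$-compact by (F5).

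Suppose in addition that $X$ is countable. Then $C_p(X)$ is metrizable, so $E_w$ has the diagonal property. By observation (I), weakly convergent sequences in $E$ converge in norm. Hence $C_p(X)$ is homeomorphic to the complete metric space $E$. Being a dense $G_\delta$ subgroup of $\RR^X$, it equals $\RR^X$, and $X$ is discrete.
\end{proof}

\begin{col}
Let $X$ and $Y$ be infinite Polish spaces. Then $C_p(X)\approx C_p(Y)$ if and only if $X$ and $Y$ lie in the same one of the following four classes: discrete spaces, countable non-discrete spaces, uncountable $\sigma$-compact spaces, non-$\sigma$-compact spaces.
\end{col}

\begin{proof}
By (F4) and Theorem \ref{metr}, the four classes give $\RR^\omega$, $C_p(\omega+1)$, $C_w([0,1])$ and $C_p(\omega^\omega)$. The first three spaces are continuous images of Polish spaces, a property preserved by sequential homeomorphisms, and the fourth is not, by (F5). The third fails the diagonal property. The first two are metrizable, and only the first is completely metrizable.
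\end{proof}

\section{Mixers}

We return to Problem \ref{problem1}.

\begin{defin}
A \emph{mixer} on a space $Z$ is a continuous map $m:Z^3\to Z$ with the following property. For every $z\in Z$ and every neighborhood $U$ of $z$, there is a neighborhood $V$ of $z$ such that $m(z_1,z_2,z_3)\in U$ whenever at least two of the points $z_1,z_2,z_3$ lie in $V$.
\end{defin}

The notion is due to van Mill and van de Vel \cite{vMV}. For compact $Z$ the condition just says that $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$. A retract of a space with a mixer has a mixer.

\begin{thrm}\label{mixer}
Every space $C_p(X)$ has a mixer. If $E$ is an infinite-dimensional normed space, then $E_w$ has no mixer.
\end{thrm}

\begin{proof}
The pointwise median of three functions is a mixer on $C_p(X)$. For the second assertion we use finite supports of minimal size, as is done for homeomorphisms in \cite{Ok,KM1,KK}.

Suppose that $m$ is a mixer on $E_w$. For a finite-dimensional subspace $R\subseteq E^*$, let $R_\perp$ be its annihilator in $E$. Say that a tuple $(s_1,\dots,s_k)$ in $E^*$, $k\ge0$, \emph{controls $a\in E^*$ over $R$} if
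$$|a(m(x,0,z))|\le1\quad\text{and}\quad|a(m(z,0,x))|\le1$$
for all $z\in E$ and all $x\in R_\perp$ with $|s_i(x)|<1$, $i\le k$. This is a weak$^*$ closed condition on $(a,s_1,\dots,s_k)$. Hence the set $A_k(R)$ of functionals controlled over $R$ by some $k$-tuple is weak$^*$ $\sigma$-compact, and so it is an $F_\sigma$ set in the norm topology. Put $A_{-1}(R)=\emptyset$.

The definition of a mixer at the point $0$ gives $E^*=\bigcup_kA_k(\{0\})$. By the Baire category theorem there are $k$ and $R$ such that the norm interior $W$ of $A_k(R)$ is nonempty. Choose them with $k$ as small as possible. The open set $W+W$ contains some $c\notin R$. Take $w\in R_\perp$ with $c(w)=3$. The definition of a mixer at the point $w$ gives a finite-dimensional subspace $R'\supseteq R$ of $E^*$ such that
\begin{equation}\label{large}
c(m(x,0,z))>2\quad\text{for all }x,z\in w+R'_\perp .
\end{equation}
By the minimality of $k$, the set $A_{k-1}(R')$ is meager. The set $W\cap(c-W)$ is open and nonempty. So we can write $c=a+b$ with $a,b\in W\setminus A_{k-1}(R')$.

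Let $(s_1,\dots,s_k)$ control $a$ over $R$. The restrictions of the $s_i$ to $R'_\perp$ are linearly independent. Otherwise one of them would be a linear combination of the others, and large multiples of these $k-1$ functionals would control $a$ over $R'$. Therefore there is $x\in w+R'_\perp\subseteq R_\perp$ with $s_i(x)=0$ for all $i$. In the same way we find $z\in w+R'_\perp$ annihilated by a tuple controlling $b$ over $R$. Then
$$c(m(x,0,z))=a(m(x,0,z))+b(m(x,0,z))\le2,$$
which contradicts \eqref{large}.
\end{proof}

This gives another proof of the fact, established in \cite{KK,KM2}, that an infinite-dimensional $E_w$ is not homeomorphic to any $C_p(X)$.

\begin{thebibliography}{DGM}

\bibitem[AK]{AK} F.\ Albiac, N.J.\ Kalton, {\em Topics in Banach Space Theory}, Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem[AU]{AU} P.\ Alexandroff, P.\ Urysohn, {\em \"Uber nulldimensionale Punktmengen}, Math. Ann. 98 (1928), 89--106.

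\bibitem[Ar]{Ar} A.V.\ Arhangel'skii, {\em Topological Function Spaces}, Kluwer, Dordrecht, 1992.

\bibitem[Ba]{Ba} T.\ Banakh, {\em On topological classification of normed spaces endowed with the weak topology or the topology of compact convergence}, arXiv:1908.09115.

\bibitem[Ca1]{Ca1} R.\ Cauty, {\em L'espace des fonctions continues d'un espace m\'etrique d\'enombrable}, Proc. Amer. Math. Soc. 113 (1991), 493--501.

\bibitem[Ca2]{Ca2} R.\ Cauty, {\em Sur l'invariance de la dimension infinie forte par $t$-\'equivalence}, Fund. Math. 160 (1999), 95--100.

\bibitem[Ch]{Ch} J.P.R.\ Christensen, {\em Topology and Borel Structure}, North-Holland, Amsterdam, 1974.

\bibitem[DGM]{DGM} T.\ Dobrowolski, S.P.\ Gul'ko, J.\ Mogilski, {\em Function spaces homeomorphic to the countable product of $\ell_2^f$}, Topology Appl. 34 (1990), 153--160.

\bibitem[GK]{GK} S.P.\ Gul'ko, T.E.\ Khmyleva, {\em Compactness is not preserved by the relation of $t$-equivalence}, Mat. Zametki 39 (1986), 895--903.

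\bibitem[KLM]{KLM} J.\ K\k{a}kol, A.\ Leiderman, A.\ Michalak, {\em A note on Banach spaces $E$ admitting a continuous map from $C_p(X)$ onto $E_w$}, arXiv:2109.06338; see also RACSAM 116 (2022), article 150.

\bibitem[KK]{KK} T.\ Kania, J.\ K\k{a}kol, {\em Pointwise function spaces over compacta are not weak Banach spaces}, arXiv:2608.17549.

\bibitem[Kr]{Kr} M.\ Krupski, {\em On the weak and pointwise topologies in function spaces}, RACSAM 110 (2016), 557--563.

\bibitem[KM1]{KM1} M.\ Krupski, W.\ Marciszewski, {\em On the weak and pointwise topologies in function spaces II}, J. Math. Anal. Appl. 452 (2017), 646--658.

\bibitem[KM2]{KM2} M.\ Krupski, W.\ Marciszewski, {\em On condensations of $C_p(X)$ spaces onto Banach spaces with the weak topology}, arXiv:2610.24165.

\bibitem[vM]{vM} J.\ van Mill, {\em The Infinite-Dimensional Topology of Function Spaces}, North-Holland, Amsterdam, 2001.

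\bibitem[vMV]{vMV} J.\ van Mill, M.\ van de Vel, {\em On an internal property of absolute retracts}, Topology Proc. 4 (1979), 193--200.

\bibitem[Ok]{Ok} O.\ Okunev, {\em A relation between spaces implied by their $t$-equivalence}, Topology Appl. 158 (2011), 2158--2164.

\bibitem[Pe]{Pe} A.\ Pe\l czy\'nski, {\em Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. 58 (1968).

\bibitem[Ro]{Ro} H.P.\ Rosenthal, {\em On injective Banach spaces and the spaces $L^\infty(\mu)$ for finite measures $\mu$}, Acta Math. 124 (1970), 205--248.

\bibitem[To]{To} S.\ Todor\v{c}evi\'c, {\em Compact subsets of the first Baire class}, J. Amer. Math. Soc. 12 (1999), 1179--1212.

\end{thebibliography}
\end{document}
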